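# The Geometric Weil Representation Beyond Vector Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct the Weil representation sheaf for a connected algebraic group acting on a commutative unipotent group with a non-degenerate biextension. In odd characteristic the group may be any connected affine group of symplectic automorphisms. In arbitrary characteristic, including two, it may be any reductive group. The sheaf is irreducible, perverse, pure and multiplicative, and we determine the support and rank of all its fibres. The construction rests on the Lang isogeny and uses no Lagrangians.

## 1. Introduction

### 1.1. The Weil representation

Weil [W] observed that the symmetries of the Heisenberg commutation relations act projectively on the irreducible representation of these relations. For a symplectic vector space over a finite field of odd characteristic, the action can be made linear [Ge].

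The definition needs only a finite abelian group with a suitable bicharacter. In algebraic geometry such groups arise as the rational points of a commutative unipotent group carrying a biextension. Examples are modules over truncated Witt vectors, and the Heisenberg subquotients in the Boyarchenko–Drinfeld theory of character sheaves [BD, Da]. Their automorphisms are additive but usually not linear.

### 1.2. Geometric approach and earlier work

Developing a letter of Deligne, Gurevich and Hadani [GH1] treated a symplectic vector space $\mathbf V$ in odd characteristic. They showed that the Weil representation is the trace function of an irreducible perverse sheaf on $\mathbf{Sp}\times\mathbf V$ which is multiplicative under convolution. They later proved associativity [GH2]. Lafforgue and Lysenko [LL] passed to Laurent series fields. Genestier and Lysenko [GL] treated $Sp_{2N}(W_2)$ in characteristic two, where a metaplectic gerbe appears. All of these constructions depend on linear algebra.

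For general unipotent Heisenberg groups, the closest result we know is due to Deshpande [Ds1]. It handles the action of a torus, in the language of Heisenberg idempotents. In characteristic two, linear Weil representations of certain finite groups were constructed by Fintzen–Schwein [FS] and Takaya [Ta].

The method of [GH1] extends a rank one sheaf from the locus where $g-1$ is invertible. In general that locus can be empty, and the sheaf can have higher rank. We use instead the fact that $g\phi-1$ is always an isogeny, where $\phi$ is Frobenius. The kernel attached to $g\phi$ is therefore a local system, which Lang's theorem produces from the Weil representation of the finite group. Dividing by the kernel of $\phi$ gives the desired sheaf. The idea of treating Frobenius as one more symmetry comes from Shintani descent; compare [Ds2, HW].

### 1.3. Results

1. Theorem 3.4.1 extends the main theorem of [GH1] to all commutative unipotent groups with a non-degenerate biextension. It covers every connected affine group of symplectic automorphisms in odd characteristic, and every reductive group in any characteristic.
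2. The sheaf remains irreducible, perverse and pure on *every* smooth connected variety mapping to the group (Theorem 3.5.1). In [GH1] this is proved for openly generated multiplicative subvarieties of $\mathbf{Sp}$.
3. The fibre over each $g$ is a local system of rank $|\pi_0(\ker(g-1))|^{1/2}$ on a coset of the image of $g-1$. This yields a character formula (Theorem 3.5.2).
4. The existence theorem persists when the biextension has a finite radical (Theorem 3.5.3).

We do not treat disconnected groups, or non-reductive groups in characteristic two.

### 1.4. Structure of the paper

- Section 2 recalls the finite Heisenberg and Weil representations.
- Section 3 gives the geometric setting and states the theorems.
- Appendix A proves the main theorem and the restriction property.
- Appendix B contains the remaining proofs.

## 2. Preliminaries

Throughout, $k=\mathbb F_q$ has characteristic $p$, and $k_n\subset\bar k$ is its extension of degree $n$.

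### 2.1. The Heisenberg representation

Let $V$ be a finite abelian group, and let $\beta$ be a bicharacter of $V$ whose commutator $\beta(u,v)/\beta(v,u)$ is non-degenerate. By the Stone–von Neumann theorem there is, up to isomorphism, one irreducible family of operators $\pi(v)$ on a space $\mathcal H$ with
$$\pi(u)\pi(v)=\beta(u,v)\pi(u+v).$$
These operators are unitary, form a basis of $\operatorname{End}\mathcal H$, and are traceless for $v\ne0$.

Hence $f\mapsto\pi(f)=\sum_v f(v)\pi(v)$ identifies functions on $V$, under $\beta$-twisted convolution, with $\operatorname{End}\mathcal H$. This is the invariant presentation used in [GH1]. The adjoint of $\pi(f)$ is $\pi(f^\dagger)$, where $f^\dagger(v)=\beta(v,v)\overline{f(-v)}$.

### 2.2. The Weil representation

Let a finite group $G$ act on the algebra $\operatorname{End}\mathcal H$ by $\pi(v)\mapsto\alpha(g,v)\pi(gv)$, with scalars $\alpha(g,v)$. A *Weil representation* is a linear representation $\rho$ of $G$ on $\mathcal H$ satisfying the Egorov identity
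$$\rho(g)\pi(v)\rho(g)^{-1}=\alpha(g,v)\pi(gv).\tag{2.1}$$
The identity determines $\rho(g)$ up to a scalar. Every Weil representation is unitary.

Suppose that $|V|$ is odd, $\beta$ is alternating and $\alpha=1$. There is then a classical normalization (cf. [CMS]). The operator $\iota=|V|^{-1/2}\sum_v\pi(v)$ is an involution of trace $1$, and it commutes with every solution $R$ of (2.1). Put
$$\operatorname{Ber}R=\det(R|_{\iota=1})/\det(R|_{\iota=-1}).$$
Then $\operatorname{Ber}(cR)=c\operatorname{Ber}R$ for scalars $c$. So the solutions with $\operatorname{Ber}=1$ form a Weil representation, which we call *canonical*.

**Lemma 2.2.1.** *The canonical Weil representation is compatible with isomorphisms of $(V,\beta)$ and with pull-back along homomorphisms to $G$. It takes orthogonal sums to tensor products. Replacing $\beta$ by $\beta^{-1}$ replaces it by its dual, which is also its complex conjugate.*

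*Proof.* Only sums need comment. There $\iota=\iota_1\otimes\iota_2$, and $\operatorname{Ber}(R_1\otimes R_2)=\operatorname{Ber}R_1\operatorname{Ber}R_2$ because both $\iota_i$ have trace $1$. ∎

## 3. Geometric Weil representation

### 3.1. Preliminaries from algebraic geometry

**Varieties.** A variety is the perfection of a quasi-projective $k$-scheme. The words "smooth" and "reductive" refer to a model before perfection. Varieties are written in boldface, and $X=\mathbf X(k)$. The $q$-power Frobenius $\phi$ is an automorphism of every variety.

**Sheaves.** We write $\mathsf D(\mathbf X)$ for the bounded constructible derived category of $\overline{\mathbb Q}_\ell$-sheaves, where $\ell\neq p$, and we fix $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Each object has a Frobenius structure $\phi^*\mathcal F\simeq\mathcal F$ and trace functions $f_n^{\mathcal F}$ on $\mathbf X(k_n)$. The sign $\int$ denotes direct image with compact support. We call $\mathcal F$ *$j$-perverse* if $\mathcal F[j]$ is perverse.

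A *line* is a local system of rank one. We often omit $\otimes$ next to a line. The following standard facts concern lines on smooth geometrically connected varieties which are trivial at a rational base point.

- **(L1)** An isomorphism of lines is determined by its value at one point. We normalize isomorphisms at the base point, so that all diagrams of them commute.
- **(L2)** Such a line has finite order [De, 1.3.4]. It is trivial if it is geometrically trivial, or if all its trace functions equal $1$ (Chebotarev).
- **(L3)** A line on $\mathbf X\times\mathbf Y$ of order prime to $p$ which is trivial on both axes is trivial. Indeed, apply the Künneth formula for $H^1(-,\mathbb F_l)$ to a power of prime order $l$.
- **(L4)** A geometrically non-trivial multiplicative line on a connected group has $H_c^*=0$.

### 3.2. Replacing the symplectic space

Let $\mathbf V$ be a connected commutative unipotent group of dimension $d$. Let $\mathcal B$ be a line on $\mathbf V\times\mathbf V$ which is multiplicative in each variable, that is, a biextension. Put
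$$\Omega(u,v)=\mathcal B(u,v)\mathcal B(v,u)^{-1}.$$
We assume *non-degeneracy*: $\Omega(\cdot,v)$ is geometrically non-trivial for every non-zero $v\in\mathbf V(\bar k)$.

Let a connected affine group $\mathbf G$ act on $\mathbf V$ by group automorphisms. Suppose given a line $\mathcal A$ on $\mathbf G\times\mathbf V$ with
$$\begin{aligned}\mathcal A(g,u+v)\,\mathcal B(u,v)&\simeq\mathcal A(g,u)\,\mathcal A(g,v)\,\mathcal B(gu,gv),\\ \mathcal A(gh,v)&\simeq\mathcal A(g,hv)\,\mathcal A(h,v).\end{aligned}\tag{3.1}$$
Both $\mathcal A$ and $\mathcal B$ have $p$-power order, since $\mathbf V$ has $p$-power exponent. Their trace functions $\alpha,\beta$ over $k_n$ are data as in Section 2; non-degeneracy follows from (L4) and the trace formula. Let $\pi_n$ be the resulting Heisenberg representation.

We consider two cases.

- **(S)** The prime $p$ is odd, $\mathcal B(v,v)$ is trivial, and $\mathcal A$ is trivial. The group $\mathbf G$ is arbitrary.
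- **(R)** The group $\mathbf G$ is reductive. The prime $p$ and the lines $\mathcal A,\mathcal B$ are arbitrary.

**Examples.** Here $\mathcal L_\psi$ is the line attached to an additive character $\psi$.

(a) Let $\mathcal O$ be the ring of integers of a local field with residue field $k$ of odd characteristic. Take the Greenberg realizations of $(\mathcal O/\varpi^\nu)^{2N}$ and $Sp_{2N}(\mathcal O/\varpi^\nu)$, with $\mathcal B=\mathcal L_\psi(\frac12\omega)$ for the standard symplectic form $\omega$ and a primitive $\psi$. This is of type (S). The case $\nu=1$ is that of [GH1].

(b) Let $p$ be odd and $\psi$ a non-trivial character of $\mathbb F_p$. Take $\mathbf V=\mathbb G_a^2$ and $\mathcal B=\mathcal L_\psi(\frac12(xy'-x'y))$. The non-linear action of $\mathbb G_a$ given by
$$t\cdot(x,y)=(x,\ y+tx^p+(tx)^{1/p})$$
preserves $\mathcal B$, because $\mathcal L_\psi(z^p)\simeq\mathcal L_\psi(z)$. This is of type (S).

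(c) Let a reductive group act by $(v,z)\mapsto(gv,z+a(g,v))$ on a Heisenberg group $\mathbf V\times\mathbb G_a$ with bilinear cocycle $b$. Then $\mathcal B=\mathcal L_\psi(b)$ and $\mathcal A=\mathcal L_\psi(a)$ are of type (R). An instance valid for $p=2$ is $E_7$ acting on the $57$-dimensional unipotent radical of the Heisenberg parabolic of $E_8$.

### 3.3. Kernels

A *kernel over* $\mathbf S$ is an object of $\mathsf D(\mathbf S\times\mathbf V)$. Kernels form a monoidal category under
$$(\mathcal F*\mathcal F')(s,v)=\int_{u\in\mathbf V}\mathcal F(s,u)\otimes\mathcal F'(s,v-u)\otimes\mathcal B(u,v-u),$$
compatibly with pull-back in $\mathbf S$. For $u:\mathbf S\to\mathbf V$, let $\delta_u$ be the constant sheaf on the graph of $u$. The unit is $\delta_0$, and
$$\delta_u*\delta_v\simeq\mathcal B(u,v)\delta_{u+v},\qquad \delta_u^{-1}\simeq\mathcal B(u,u)\delta_{-u},\qquad(\delta_u*\mathcal F*\delta_u^{-1})(v)\simeq\Omega(u,v)\mathcal F(v).\tag{3.2}$$

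By (3.1), each $g\in\mathbf G(\mathbf S)$ defines a monoidal autoequivalence $g_\star$, given by $(g_\star\mathcal F)(gv)=\mathcal A(g,v)\mathcal F(v)$. The functor $\phi_\star=(\mathrm{id}\times\phi)_*$ is also monoidal, and $\phi_\star g_\star\simeq\phi(g)_\star\phi_\star$. So $a_\star$ is defined for all $a\in\mathbf G(\mathbf S)\rtimes\phi^{\mathbb Z}$.

**Definition 3.3.1.** A kernel $\mathcal F$ *implements* $a$ if
$$a_\star\delta_u*\mathcal F\simeq\mathcal F*\delta_u$$
over the base $\mathbf S\times\mathbf V$, where $u$ is the second coordinate. An *Egorov kernel* is an invertible kernel $\mathcal K$ over $\mathbf G$ which implements the tautological point $g$ and satisfies $\mathcal K_1\simeq\delta_0$.

If $\mathcal F$ and $\mathcal F'$ implement $a$ and $a'$, then $\mathcal F*\mathcal F'$ implements $aa'$, and $a'_\star\mathcal F$ implements $a'aa'^{-1}$. If $\mathcal F$ is invertible, its inverse implements $a^{-1}$.

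### 3.4. The main theorem

**Theorem 3.4.1 (Geometric Weil representation).** *In each of the cases (S) and (R) there is a geometrically irreducible $\dim\mathbf G$-perverse sheaf $\mathcal K$ on $\mathbf G\times\mathbf V$, pure of weight zero, with the following properties.*

1. *Egorov property: $\mathcal K$ is an Egorov kernel.*
2. *Convolution property: there is an associative isomorphism $\mathcal K_g*\mathcal K_h\simeq\mathcal K_{gh}$ of kernels over $\mathbf G\times\mathbf G$.*
3. *Function property: for every $n$, the map $g\mapsto\pi_n(f_n^{\mathcal K}(g,\cdot))$ is a Weil representation $\rho_n$ of $\mathbf G(k_n)$. In case (S) it is the canonical one.*

*Properties 1 and 2 determine $\mathcal K$ up to tensoring with a multiplicative line on $\mathbf G$. In case (S), the three properties determine $\mathcal K$ up to isomorphism.*

The main theorem of [GH1] is Example (a) with $\nu=1$.

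**Remark 3.4.2.** Some hypothesis is necessary. Let $\mathbf G=\mathbf V\neq0$ act trivially on $\mathbf V$, with $\mathcal A=\Omega$. Then (2.1) forces $\rho(g)$ to be proportional to $\pi(g)$. These operators do not commute, so no Weil representation exists.

### 3.5. Additional properties

**Theorem 3.5.1 (Restriction property).** *Let $\mathbf S$ be smooth and geometrically connected over some $k_n$, and let $\mathbf S\to\mathbf G$ be any morphism. The pull-back of $\mathcal K$ to $\mathbf S\times\mathbf V$ is geometrically irreducible, $\dim\mathbf S$-perverse and pure of weight zero.*

**Theorem 3.5.2 (Fibres and character).** *Let $g\in\mathbf G(\bar k)$, and put $\mathbf V^g=\ker(g-1)$ and $e=\dim(g-1)\mathbf V$. Then $\mathcal K_g=\mathcal E_g[e]$, where $\mathcal E_g$ is an irreducible local system on a coset of $(g-1)\mathbf V$, and*
$$\operatorname{rank}\mathcal E_g=|\pi_0(\mathbf V^g)|^{1/2}.$$
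*In case (S) the coset is $(g-1)\mathbf V$ itself, and $\mathcal E_g(gu-u)\simeq\mathcal E_g(0)\otimes\mathcal B(u,gu)$. In both cases, for $g\in G$ and all $n$,*
$$\operatorname{Tr}\rho_n(g)=(-1)^e q^{nd/2}\operatorname{Tr}(\mathrm{Fr}^n,\mathcal E_g(0)).$$

For vector spaces the rank is always one, and the corresponding functions were computed by Thomas [Th]. In Example (b) the rank is $p$ for every $t\ne0$. Similar higher-rank phenomena for quadratic sheaves appear in [AD, Tk].

**Theorem 3.5.3 (Finite radical).** *Instead of non-degeneracy, assume only that $\Omega(\cdot,v)$ is geometrically trivial for at most finitely many $v$. In cases (S) and (R) there is still a sheaf $\mathcal K$ with the Egorov, convolution and restriction properties.*

## Appendix A. Proof of the geometric Weil representation theorem

### A.1. Two lemmas on kernels

**Lemma A.1.1.** *Let $\mathbf S$ be connected.*

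(a) *A kernel implementing the identity is supported on $\mathbf S\times0$.*

(b) *If invertible kernels $\mathcal F,\mathcal F'$ implement the same element, then $\mathcal F'\simeq\mathcal N\otimes\mathcal F$ for a shifted line $\mathcal N$ on $\mathbf S$, unique up to isomorphism.*

*Proof.* (a) By (3.2), the complex $\Omega(\cdot,v)\otimes\mathcal F(s,v)$ is constant on $\mathbf V$ for each geometric point $(s,v)$. For $v\ne0$ this forces $\mathcal F(s,v)=0$.

(b) By (a), the kernel $\mathcal F'*\mathcal F^{-1}$ and its inverse have the form $\mathcal N\boxtimes\delta_0$ and $\mathcal N'\boxtimes\delta_0$, with $\mathcal N\otimes\mathcal N'\simeq\overline{\mathbb Q}_\ell$. So the stalks of $\mathcal N$ are one-dimensional and its specialization maps are invertible. ∎

For a local system $\mathcal F$ on $\mathbf S\times\mathbf V$, put $\mathcal F^\dagger(s,v)=\mathcal B(v,v)\mathcal F(s,-v)^\vee$.

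**Lemma A.1.2.** *Let $\mathcal F$ be a local system on $\mathbf S\times\mathbf V$.*

(a) *If $\mathcal F$ implements $a$ after pull-back to a finite étale cover of $\mathbf S$, then it implements $a$.*

(b) *Suppose that $\mathcal F$ implements $a$, and that $H_c^*(\mathbf V,\mathcal End\,\mathcal F_s)$ is one-dimensional for every geometric point $s$. Then $\mathcal F$ is invertible, with inverse $\mathcal F^\dagger[2d](d)$.*

*Proof.* (a) An isomorphism $a_\star\delta_u*\mathcal F\simeq\mathcal F*\delta_u$ can be normalized to be the identity along $u=0$. It is then unique, because both sides are local systems and $\mathbf V$ is geometrically connected. Hence it descends.

(b) Substitution gives $(\delta_u*\mathcal F)^\dagger\simeq\mathcal F^\dagger*\delta_u^{-1}$ and $(\mathcal F*\delta_u)^\dagger\simeq\delta_u^{-1}*\mathcal F^\dagger$. So $\mathcal F^\dagger$ implements $a^{-1}$. By Lemma A.1.1(a), both $\mathcal F*\mathcal F^\dagger$ and $\mathcal F^\dagger*\mathcal F$ are supported on $v=0$, where they equal $\int_{\mathbf V}\mathcal End\,\mathcal F$. This complex contains $\int_{\mathbf V}\overline{\mathbb Q}_\ell=\overline{\mathbb Q}_\ell[-2d](-d)$ as a direct summand. By hypothesis the complement has zero stalks. ∎

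### A.2. Construction

**The kernel of Frobenius.** The map $\wp(z)=\phi z-z$ is a $V$-torsor $\mathbf V\to\mathbf V$. Put $\mathcal Q(z)=\mathcal B(\wp z,z)^{-1}$. By (3.2),
$$\mathcal P:=\wp_!\mathcal Q\simeq\int_z\delta_{\phi z}*\delta_z^{-1}.$$
Since $\mathcal B(\phi u,\phi z)\simeq\mathcal B(u,z)$, the substitution $z\mapsto u+z$ gives $\delta_{\phi u}*\mathcal P*\delta_u^{-1}\simeq\mathcal P$. Thus $\mathcal P$ implements $\phi$.

For $w\in V$ we have
$$\mathcal Q(z+w)\simeq\mathcal Q(z)\,\mathcal B(z,w)\,\mathcal B(\phi z,\phi w)^{-1}.$$
The Frobenius structure of $\mathcal B$ cancels the last two factors and gives an isomorphism $\theta_w:\mathcal Q(z+w)\to\mathcal Q(z)$. At a rational point $z$ the stalk $\mathcal Q(z)=\mathcal B(0,z)^{-1}$ is trivialized, and there $\theta_w$ is multiplication by $\beta(z,w)^{-1}$. Evaluating at $z=0$ and using (L1), we obtain
$$\theta_w\theta_{w'}=\beta(w,w')^{-1}\theta_{w+w'}$$
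as operators on sections of $\mathcal Q$.

Let $(\pi,\mathcal H)$ be the Heisenberg representation over $k$. The operators $\theta_w\otimes\pi(w)$ form a descent datum on $\mathcal Q\otimes\mathcal H$ along $\wp$. Let $\mathcal T$ be the descended local system. It has the following properties.

- It has rank $r=q^{d/2}$ and finite monodromy, and Frobenius acts trivially on $\mathcal T(0)=\mathcal H$.
- We have $\mathcal P\simeq\mathcal T\otimes\mathcal H^\vee$, because $\mathcal H^\vee$ is the only irreducible representation with multiplier $\beta^{-1}$. By Krull–Schmidt cancellation, $\mathcal T$ implements $\phi$.
- The conjugation action of $V$ on $\operatorname{End}\mathcal H$ is the regular representation, so $\mathcal End\,\mathcal T\simeq\wp_!\overline{\mathbb Q}_\ell$. Hence $\mathcal T$ is geometrically irreducible, and it is invertible by Lemma A.1.2(b).

**Descent along the Lang map.** The map $L(x)=x\phi(x)^{-1}$ is a right $G$-torsor $\mathbf G\to\mathbf G$. The local system $x_\star\mathcal T$ on $\mathbf G\times\mathbf V$ implements $x\phi x^{-1}=L(x)\phi$.

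Suppose that $x_\star\mathcal T\simeq L^*\mathcal W$ for a local system $\mathcal W$. Then $\mathcal W_1\simeq\mathcal T$. By Lemma A.1.2, $\mathcal W$ implements $g\phi$ and is invertible. Therefore
$$\mathcal K=\mathcal W*\mathcal T^{-1}=\mathcal W*\mathcal T^\dagger[2d](d)\tag{A.1}$$
is an Egorov kernel. We construct $\mathcal W$ in A.4 and A.6.

**The defect.** For any Egorov kernel, Lemma A.1.1(b) gives
$$\mathcal K_g*\mathcal K_h\simeq\mathcal C(g,h)\otimes\mathcal K_{gh},\tag{A.2}$$
where $\mathcal C$ is a line on $\mathbf G\times\mathbf G$ that is trivial on both axes. We call $\mathcal C$ the *defect*.

Suppose that $\mathcal C$ is trivial, and normalize (A.2) to be the unit constraint at $(1,1)$. The two resulting isomorphisms over $\mathbf G^3$ differ by an automorphism of an invertible kernel, hence by a scalar. This scalar is $1$, as one sees at $(1,1,1)$. So property 2 holds. Taking trace functions gives the first assertion of property 3.

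The uniqueness statements follow from Lemma A.1.1(b) and (L2). It remains to prove the restriction property, which includes perversity and purity, and to find an Egorov kernel with trivial defect and, in case (S), canonical trace functions.

### A.3. Proof of the restriction property

We prove Theorem 3.5.1 for any Egorov kernel $\mathcal K$ defined over any $k_n$.

Put $\mathcal W=\mathcal K*\mathcal T$. By Lemma A.1.1(b), $L^*\mathcal W\simeq\mathcal N\otimes x_\star\mathcal T$, where $\mathcal N$ is a line trivial at $1$. By (L2), $\mathcal W$ is a local system of rank $r$ with finite monodromy. It is geometrically irreducible on each fibre $\{g\}\times\mathbf V$. So its pull-back $\mathcal W_{\mathbf S}$ is a geometrically irreducible local system on $\mathbf S\times\mathbf V$, pure of weight zero.

Consider the mutually inverse functors
$$\mathcal F\mapsto\mathcal F*\mathcal T[d],\qquad\mathcal F\mapsto\mathcal F*\mathcal T^\dagger[d](d)$$
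on $\mathsf D(\mathbf S\times\mathbf V)$. Each is composed of a smooth pull-back shifted by its relative dimension, a tensor product with a local system, and $\int$ along an affine morphism. By Artin's theorem [BBD, 4.1.2], both preserve ${}^p\mathsf D^{\ge0}$. Being inverse to each other, both are t-exact. (This is the familiar argument for the Fourier transform.)

The first functor sends $\mathcal K_{\mathbf S}[\dim\mathbf S]$ to the geometrically irreducible perverse sheaf $\mathcal W_{\mathbf S}[\dim\mathbf S+d]$. So $\mathcal K_{\mathbf S}[\dim\mathbf S]$ is perverse and geometrically irreducible.

It is mixed by (A.1), so $\mathcal K_{\mathbf S}$ is pure of some weight $w$ [BBD, 5.3.4]. The functor $\int$ does not raise weights. Hence (A.1) gives $w\le0$, and $\mathcal W=\mathcal K*\mathcal T$ gives $w\geq0$. ∎

### A.4. Proof in case (S)

In this subsection $\rho_n$ denotes the canonical Weil representation of $\mathbf G(k_n)$.

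**Step 1: descent.** For $\gamma\in G$, the invariance of $\mathcal B$ gives an isomorphism $\theta_\gamma:\mathcal Q(\gamma^{-1}z)\to\mathcal Q(z)$, normalized at $z=0$. By (L1), $\theta_\gamma\theta_{\gamma'}=\theta_{\gamma\gamma'}$ and $\theta_\gamma\theta_w\theta_\gamma^{-1}=\theta_{\gamma w}$.

The map
$$\mathbf G\times\mathbf V\to\mathbf G\times\mathbf V,\qquad(x,z)\mapsto(L(x),\,x\wp z)$$
is a $G\ltimes V$-torsor. Here $w\in V$ sends $(x,z)$ to $(x,z+w)$, and $\gamma\in G$ sends it to $(x\gamma,\gamma^{-1}z)$. By (2.1), the operators $\theta_w\otimes\pi(w)$ and $\theta_\gamma\otimes\rho_1(\gamma)$ form a descent datum on $\mathcal Q(z)\otimes\mathcal H$. Let $\mathcal W$ be the descended local system. Dividing first by $V$ shows that $L^*\mathcal W\simeq x_\star\mathcal T$. Define $\mathcal K$ by (A.1).

By Lemma 2.2.1, this construction commutes with pull-back along homomorphisms to $\mathbf G$, with equivariant isomorphisms of $(\mathbf V,\mathcal B)$, and with products. Replacing $\mathcal B$ by $\mathcal B^{-1}$ dualizes $\mathcal W$ and $\mathcal T$. Since they have finite monodromy, it conjugates the trace functions of $\mathcal K$.

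**Step 2: fourth roots of unity.** The Egorov property gives
$$\pi_n(f_n^{\mathcal K}(g,\cdot))=c_n(g)\rho_n(g)$$
for scalars $c_n(g)$. By Lemma A.1.2(b), the operators attached to $\mathcal W_g$ and to $\mathcal T$ over $k_n$ are $q^{nd/2}$ times unitary operators. So (A.1) gives $|c_n(g)|=1$.

We now use a form of Zarhin's trick. By Step 1 and Lemma 2.2.1, the scalar attached to $(\mathbf V^2,\mathcal B\boxtimes\mathcal B)$ is $c_n^2$. The scalar attached to $(\mathbf V^2,\mathcal B^{-1}\boxtimes\mathcal B^{-1})$ is $\bar c_n^{\,2}$.

Since $p$ is odd, there are integers with $\lambda^2+\mu^2\equiv-1$ modulo the exponent of $\mathbf V$. The automorphism
$$(u,v)\mapsto(\lambda u+\mu v,\ -\mu u+\lambda v)$$
commutes with $\mathbf G$ and pulls $\mathcal B\boxtimes\mathcal B$ back to its inverse. Hence $c_n^2=\bar c_n^{\,2}$, and so $c_n^4=1$.

**Step 3: the convolution property.** The trace function of $\mathcal C$ over $k_n$ is $c_n(g)c_n(h)/c_n(gh)$. So $\mathcal C^{\otimes4}$ is trivial by (L2), and $\mathcal C$ is trivial by (L3).

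**Step 4: the function property.** By Steps 2 and 3, $c_n$ is a character of $\mathbf G(k_n)$ of order prime to $p$. Choose a Borel subgroup of $\mathbf G$ and a maximal torus $\mathbf T$ in it, both defined over $k$. By the Bruhat decomposition, $\mathbf G(k_n)$ is generated by $\mathbf T(k_n)$ and by elements of $p$-power order. So it suffices to show that $c_n$ is trivial on $\mathbf T(k_n)$.

**Lemma A.4.1.** *The action of $\mathbf T$ on $\mathbf V$ factors through a homomorphism to a connected affine $k$-group $\mathbf G'$ which acts on $\mathbf V$ preserving $\mathcal B$, and for which no $\mathbf G'(k_n)$ has a non-trivial character of order prime to $p$.*

Steps 1–3 apply to $\mathbf G'$, whose character $c_n$ must then be trivial. By compatibility with pull-back, the characters $c_n$ of $\mathbf G$ and $\mathbf G'$ agree on $\mathbf T(k_n)$. Hence $c_n=1$. ∎

### A.5. Proof of Lemma A.4.1

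Let $p^\nu$ kill $\mathbf V$. Put $O=W_\nu(k)$ and $\bar O=W_\nu(\bar k)$, and let $\mathbf W_\nu$ be the perfect group of Witt vectors of length $\nu$. We use two standard facts.

- The Dieudonné module $M=\operatorname{Hom}(\mathbf V_{\bar k},\mathbf W_\nu)$ is finitely generated over $\bar O[F^{\pm1}]$. The functor $\mathbf V_{\bar k}\mapsto M$ is fully faithful and compatible with Galois descent [DG, V, §1.4].
- Let $N$ be a finite $O$-module and $N^\vee=\operatorname{Hom}_O(N,O)$. The group $\mathbf N:R\mapsto N\otimes_OW_\nu(R)$ has Dieudonné module $\bar O[F^{\pm1}]\otimes_ON^\vee$. Its Serre dual, which parametrizes multiplicative lines, is $\mathbf N^\vee$. The duality is given by the Artin–Schreier–Witt line $\mathcal L_\psi$ of the evaluation pairing ([Be], [BD, Appendix F]).

**Step 1: a module structure.** Let $X$ be the character lattice of a model of $\mathbf T$, and put $\Gamma=X[1/p]$. For a perfect ring $R$ we have $W_\nu(R[\Gamma])=W_\nu(R)[\Gamma]$, since both are flat lifts of $R[\Gamma]$ to $\mathbb Z/p^\nu$.

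So every $f\in M$ has a unique finite expansion
$$f(tv)=\sum_{\chi\in\Gamma}[\chi(t)]f_\chi(v),$$
where $[\cdot]$ is the Teichmüller lift. By uniqueness, each $f_\chi$ is additive and of weight $\chi$. Thus $M=\bigoplus_\chi M_\chi$, and $F$ maps $M_\chi$ bijectively onto $M_{p\chi}$.

Each non-zero $\chi\in\Gamma$ is uniquely of the form $p^i\chi_0$ with $\chi_0\in X\smallsetminus pX$. Therefore
$$M=M_0\oplus\bigl(\bar O[F^{\pm1}]\otimes_{\bar O}M'\bigr),\qquad M'=\bigoplus_{\chi\in X\smallsetminus pX}M_\chi.$$
The module $M'$ has finite length and is stable under Galois. Hence $\mathbf V=\mathbf V_0\times\mathbf N$ for a finite $O$-module $N$, with $\mathbf T$ acting trivially on $\mathbf V_0$ and linearly on $\mathbf N$.

**Step 2: the form.** The line $\mathcal B$ defines a $\mathbf T$-equivariant isomorphism from $\mathbf V$ to its Serre dual $\mathbf V_0^*\times\mathbf N^\vee$. This isomorphism respects the weight spaces of the Dieudonné modules, and $X\smallsetminus pX$ is stable under $\chi\mapsto-\chi$. So it is the product of an isomorphism $\mathbf V_0\to\mathbf V_0^*$ and one induced by an $O$-linear map $N\to N^\vee$.

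In other words, $\mathcal B\simeq\mathcal B_0\boxtimes\mathcal L_\psi(\omega)$ for a perfect $O$-bilinear form $\omega$ on $N$. The line determines $\omega$, so $\omega$ is alternating and $\mathbf T$-invariant.

**Step 3: the group.** Let $\mathbf G'$ be the identity component of the group of linear isometries of $(\mathbf N,\omega)$, acting trivially on $\mathbf V_0$. The action of $\mathbf T$ factors through $\mathbf G'$.

Write $N$ as an orthogonal sum of symplectic modules $N_i$, with $N_i$ free over $O/p^i$. Reduction modulo the radical of $\operatorname{End}N$ gives a homomorphism
$$\mathbf G'(k_n)\to\prod_iSp(N_i/pN_i)(k_n)$$
whose kernel is a $p$-group. It is surjective, because $\mathbf G'$ contains the connected group $\prod_iSp(\mathbf N_i)$. The target is generated by transvections, which have order $p$. So $\mathbf G'(k_n)$ has no non-trivial character of order prime to $p$. ∎

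### A.6. Proof in case (R)

**Step 1: an Egorov kernel exists over a finite extension.** In this step only, enlarge $k$ so that $\mathbf G$ is split and $q>9$.

For $\gamma\in G$, both $\gamma_\star\mathcal T$ and $\mathcal T$ are invertible and implement $\phi$. By Lemma A.1.1(b) they differ by a constant twist. The twist is trivial, as the stalks at $0$ show. So the pairs $(\gamma,\ \gamma_\star\mathcal T\simeq\mathcal T)$ form a central extension of $G$ by $\mathbb C^\times$.

This extension acts on $\mathcal T(0)$, with $\mathbb C^\times$ acting by scalars. Taking determinants shows that its class is killed by $r$, a power of $p$.

Let $\mathbf G^{sc}$ be the simply connected cover of the derived group. Since $q>9$, every central extension of $\mathbf G^{sc}(k)$ splits [St, §§6–7]. A Sylow $p$-subgroup of $G$ lifts to $\mathbf G^{sc}(k)$, so our class vanishes on it. Being $p$-primary, the class is zero.

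A splitting is a descent datum for $x_\star\mathcal T$ along $L$. Now (A.1) gives an Egorov kernel.

**Step 2: an acyclic complex.** Let $C^i=H^1(\mathbf G^i_{\bar k},\mathbb Q/\mathbb Z)$, the group of geometric lines of finite order on $\mathbf G^i$. Give $C^\bullet$ the differential $\partial$ of the bar construction. Note that $C^0=0$. We claim that the $p$-primary part $C_p^\bullet$ is acyclic.

Work over $\bar k$ with a reductive model of $\mathbf G$. Since it is affine and connected, Artin–Schreier theory gives $H^2(\mathbf G^i,\mathbb F_p)=0$ and an exact sequence of complexes
$$0\to\mathbb F_p\to\mathcal O(\mathbf G^\bullet)\xrightarrow{\,f\mapsto f^p-f\,}\mathcal O(\mathbf G^\bullet)\to H^1(\mathbf G^\bullet,\mathbb F_p)\to0.$$
The complex $\mathcal O(\mathbf G^\bullet)$ computes the rational cohomology $H^*(\mathbf G,\bar k)$. For reductive $\mathbf G$ this is $\bar k$, placed in degree zero [Ja, II.4.11]. The first complex has cohomology $\mathbb F_p$ in degree zero, and $f\mapsto f^p-f$ is surjective on $\bar k$. So $H^1(\mathbf G^\bullet,\mathbb F_p)$ is acyclic.

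Multiplication by $p$ is surjective on $C_p^\bullet$, with this acyclic complex as kernel. It is therefore bijective on the cohomology of $C_p^\bullet$. That cohomology is $p$-primary torsion, so it vanishes.

**Step 3: removing the defect.** By Lemma A.1.1(b) and (L2), the Egorov kernels defined over finite extensions of $k$, taken up to geometric isomorphism, form a torsor under $C^1$. The defect $\mathcal C\in C^2$ is a cocycle, by associativity of convolution. Twisting $\mathcal K$ by $\mathcal N\in C^1$ multiplies $\mathcal C$ by $\partial\mathcal N$.

The prime-to-$p$ part of $\mathcal C$ is trivial by (L3), and its $p$-part is a coboundary by Step 2. So some Egorov kernel has trivial defect. By (L3) and Step 2 again, such kernels form a torsor under the prime-to-$p$ part of $C^1$.

**Step 4: descent to $k$.** Let $\mathcal T$ again be the Frobenius kernel for the original field $k$. By A.3, $\mathcal W=\mathcal K*\mathcal T$ is a local system of rank $r$. Put
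$$\Delta(\mathcal K)=\det\mathcal W|_{\mathbf G\times0}\in C^1.$$
Twisting $\mathcal K$ by $\mathcal N$ multiplies $\Delta$ by $\mathcal N^{\otimes r}$, and $r$ is a power of $p$. So, up to geometric isomorphism, exactly one Egorov kernel $\mathcal K$ has trivial defect and has $\Delta(\mathcal K)$ of $p$-power order.

Let this $\mathcal K$ be defined over $k_n$. Its conjugates under $\operatorname{Gal}(k_n/k)$ have the same two properties. By Lemma A.1.1(b) and (L2), they are isomorphic to $\mathcal K$ over $k_n$. Hence $\mathcal W$ is isomorphic to its conjugates.

Since $\mathcal T$ is geometrically irreducible, these isomorphisms can be chosen in exactly one way so as to extend the descent datum of $\mathcal W_1\simeq\mathcal T$. They then satisfy the cocycle condition, and $\mathcal W$ descends to $k$.

By Lemma A.1.2, formula (A.1) now defines an Egorov kernel over $k$. Its defect is geometrically trivial, hence trivial by (L2). This completes the proof of Theorem 3.4.1. ∎

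## Appendix B. Additional proofs

### B.1. Proof of Theorem 3.5.2

We work over $\bar k$. By (3.2) and (L4), every kernel $\mathcal F$ satisfies
$$\int_u\delta_u*\mathcal F*\delta_u^{-1}\simeq\mathcal F(0)\otimes\delta_0[-2d].$$
Also $g_\star\delta_u\simeq\mathcal K_g*\delta_u*\mathcal K_{g^{-1}}$. So for $w\in\mathbf V(\bar k)$,
$$\int_ug_\star\delta_u*\delta_w*\delta_u^{-1}\simeq\mathcal K_g\otimes\mathcal K_{g^{-1}}(-w)[-2d].\tag{B.1}$$

The left side is supported on $w+(g-1)\mathbf V$. Choose $w$ with $\mathcal K_{g^{-1}}(-w)\neq0$. Then $\mathcal K_g$ is supported on the same coset. By the Egorov property, translation by $(g-1)u$ changes $\mathcal K_g$ only by a line. So the cohomology sheaves of $\mathcal K_g$ are lisse on this coset. By Theorem 3.5.1, applied to a point, $\mathcal K_g$ is irreducible and perverse. Thus $\mathcal K_g=\mathcal E_g[e]$ with $\mathcal E_g$ irreducible.

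The stalk at $w$ of the left side of (B.1) is $R\Gamma_c(\mathbf V^g,\mathcal M)$, where $\mathcal M(u)=\mathcal A(g,u)\Omega(u,w)$. By (3.1), $\mathcal M$ is multiplicative on $\mathbf V^g$. The stalk is non-zero, so by (L4) the line $\mathcal M$ is constant on every component. Each component is an affine space, and therefore
$$\operatorname{rank}\mathcal E_g\cdot\operatorname{rank}\mathcal E_{g^{-1}}=|\pi_0(\mathbf V^g)|.$$

Since $\rho_n$ is unitary, we have
$$f_n^{\mathcal K}(g^{-1},-w)=\beta(w,w)\overline{f_n^{\mathcal K}(g,w)}$$
over every $k_n$ over which $g$ and $w$ are defined. Both stalks lie in the single degree $-e$, so they have the same number of Frobenius eigenvalues. The two ranks are therefore equal.

In case (S), $\mathcal M$ is trivial for $w=0$. Then (B.1) shows that $w=0$ is an admissible choice. Evaluating $\delta_{gu}*\mathcal K_g*\delta_u^{-1}\simeq\mathcal K_g$ at $gu-u$ gives the formula for $\mathcal E_g$.

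Finally, the character formula follows from $\operatorname{Tr}\pi_n(f)=q^{nd/2}f(0)$. ∎

### B.2. Proof of Theorem 3.5.3

We embed $\mathbf V$ in a non-degenerate group. Let $\mathbf V^*$ be the Serre dual and $\mathcal U$ the universal line on $\mathbf V^*\times\mathbf V$ [Be]. Write $\Omega(u,v)\simeq\mathcal U(bu,v)$. By hypothesis $b:\mathbf V\to\mathbf V^*$ is an isogeny. The connected group $\mathbf G$ fixes its finite kernel $\mathbf Z$ pointwise.

On $\widetilde{\mathbf V}=\mathbf V\times\mathbf V^*$ define
$$\widetilde{\mathcal B}((u,\xi),(v,\eta))=\begin{cases}\mathcal B(u,v)\,\mathcal U(\xi/2,v)\,\mathcal U(\eta/2,u)^{-1}&\text{in case (S)},\\ \mathcal B(u,v)\,\mathcal U(\xi,v)&\text{in case (R)}.\end{cases}$$
In both cases the commutator is $\Omega(u,v)\mathcal U(\xi,v)\mathcal U(\eta,u)^{-1}$, which is non-degenerate.

Identify $\mathbf V$ with $\mathbf V\times0$, and put $j(u')=(u',-bu')$. The orthogonal complement of $j(\mathbf V)$ for the commutator is exactly $\mathbf V$. The map
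$$\sigma:\mathbf V\times\mathbf V\to\widetilde{\mathbf V},\qquad\sigma(u,u')=u+j(u'),$$
is an isogeny with kernel $\{(z,-z):z\in\mathbf Z\}$. So the action of $\mathbf G$ on the first factor descends to $\widetilde{\mathbf V}$.

Consider the line $\mathcal A(g,u)\,\widetilde{\mathcal B}(gu-u,ju')$ on $\mathbf G\times\mathbf V\times\mathbf V$. In case (S) it is trivial. In case (R), by (3.1), translation by $(z,-z)$ multiplies it by $\mathcal A(g,z)$. This is a multiplicative line on $\mathbf G$ of $p$-power order, so it is geometrically trivial by Step 2 of A.6. Normalizing the translation isomorphisms along $g=1$ gives a descent datum defined over $k$. In both cases we obtain a line $\widetilde{\mathcal A}$ on $\mathbf G\times\widetilde{\mathbf V}$, which is trivial in case (S).

After pull-back by $\sigma$, the identities (3.1) for $\widetilde{\mathcal A}$ follow from those for $\mathcal A$ and from the orthogonality of $\mathbf V$ and $j(\mathbf V)$. They also hold on the slice where the $\mathbf G$-variables equal $1$, and the cover remains geometrically connected over that slice. Hence they hold before pull-back.

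Theorem 3.4.1 now gives a sheaf $\widetilde{\mathcal K}$ on $\mathbf G\times\widetilde{\mathbf V}$. Since $g_\star\delta_{ju'}\simeq\delta_{ju'}$, this sheaf commutes with $\delta_{ju'}$. The argument of Lemma A.1.1(a) shows that it is supported on $\mathbf G\times\mathbf V$. The lines $\widetilde{\mathcal A},\widetilde{\mathcal B}$ restrict to $\mathcal A,\mathcal B$ on $\mathbf V$. So $\mathcal K=\widetilde{\mathcal K}|_{\mathbf G\times\mathbf V}$ has the required properties. ∎
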